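\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\GT}{\mathbb{GT}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathbf i}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}

\title[A continuity theorem for Schur and Jack generating functions]
{A L\'evy continuity theorem for Schur and Jack generating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
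Bufetov and Gorin showed that the germ of the Fourier transform on $U(N)$ detects Gaussian
fluctuations of a random signature, in the sense of moments. We prove the analogue of L\'evy's
continuity theorem. Global fluctuations converge in distribution, to an arbitrary law, if and only
if the normalized values of the transform at an explicit family of complex points converge. After
an event of vanishing probability is discarded, no moment assumption is needed. The theorem covers
every scale that is polynomially larger than the lattice scale, and it holds for Jack generating
functions whose parameter $\theta>0$ varies with $N$.

The main ingredient is a theorem of Lee--Yang type: Jack polynomials have no zeros in a polydisc
around $(1,\dots,1)$ whose radius is controlled uniformly in $N$ and $\theta$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General theorem}

Let $\GT_N$ be the set of signatures, that is, of integer vectors $\la=(\la_1\ge\dots\ge\la_N)$.
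For $\theta>0$ let $P_\la(x;\theta)$ be the Jack Laurent polynomial in $x=(x_1,\dots,x_N)$. At
$\theta=1$ it is the Schur polynomial, an irreducible character of $U(N)$. The \emph{Jack
generating function} of a probability measure $\rho$ on $\GT_N$ is
$$
 S_\rho(x)=\sum_{\la}\rho(\la)\chi_\la(x),\qquad
 \chi_\la(x)=\frac{P_\la(x;\theta)}{P_\la(1^N;\theta)} .
$$
The global shape of $\la$ is recorded by the moments
\begin{equation}\label{eq_moments}
 m_k(\la)=\frac1N\sum_{i=1}^N\Bigl(\frac{l_i}{L}\Bigr)^k,\qquad
 l_i=\la_i+\theta(N-i),\qquad L=1+\theta N .
\end{equation}
The small parameter of the problem is $\hbar=1/(NL)$. The variable $m_1$ takes values in a lattice
of mesh $\hbar$, and fluctuations of log--gas type have size $\sqrt\hbar$.

The main theorem of Bufetov and Gorin \cite{BG19} concerns measures $\rho_N$ with exponential tails
at $\theta=1$. It says that the $\E m_k$ converge and the variables $N(m_k-\E m_k)$ are
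asymptotically Gaussian, in the sense of moments, exactly when the derivatives of $\ln S_{\rho_N}$
at $1^N$ have a prescribed asymptotic form. In classical probability this corresponds to the
criterion by cumulants. The more powerful classical tool is L\'evy's continuity theorem, which uses
the \emph{values} of the Fourier transform, allows any limit law, and requires no moments. Our goal
is to prove such a theorem for random signatures.

Choose a scale $\delta=\delta_N$ and centering constants $b_k^N$, and set
\begin{equation}\label{eq_xi}
 \xi_k^N=\frac{m_k(\la)-b_k^N}{\delta},\qquad \la\sim\rho_N,\qquad k=1,2,\dots .
\end{equation}
For $\tau\in\R^M$, extended by $\tau_k=0$ for $k>M$, let $x_N(\tau)\in\mathbb C^N$ be the solution,
unique up to permutations, of
\begin{equation}\label{eq_points}
 \sum_{i=1}^N(x_i-1)^k=\frac{\ii\,\tau_k}{L\delta},\qquad k=1,\dots,N .
\end{equation}
These points play the role of the imaginary axis for a Laplace transform. They do not lie on the
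unit torus, so $S_{\rho_N}(x_N(\tau))$ is sensitive to very distant signatures of tiny probability.
We call $\rho_N$ \emph{tame} if for each $k$ the maximum of $|\xi_k^N|$ over the support is
$O(\delta/\hbar)$.

\begin{theorem}\label{Theorem_intro}
Let $\theta=\theta_N>0$, and let $\hbar^{1-c}\le\delta\le1$ for some $c>0$. Suppose that
$\theta N/L$, $\delta$ and each $b_k^N$ converge as $N\to\infty$. There is a normalizing factor
$Z_N(\tau)$, given by \eqref{eq_Z} and independent of the measures, with the following property.

For arbitrary probability measures $\rho_N$ on $\GT_N$, the sequence $(\xi^N_k)_{k\ge1}$ converges
in distribution if and only if $\rho_N$ is within $o(1)$ in total variation of a tame sequence
$\rho'_N$ for which, for every $M$,
$$
 S_{\rho'_N}\bigl(x_N(\tau)\bigr)\big/Z_N(\tau),\qquad \tau\in\R^M,
$$
converges pointwise to a function continuous at $0$. This function is the characteristic function
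of an explicit invertible triangular transform of the limit of $\xi^N$.
\end{theorem}

The detailed statement is Theorem \ref{Theorem_Levy}. Its companion, Theorem \ref{Theorem_moments},
says that convergence of the \emph{Taylor coefficients} of the same function is equivalent to
convergence of $\xi^N$ in the sense of moments. The equivalence of \cite{BG19} is the case
$\theta=1$, $\delta=1/N$ of the companion, with a Gaussian limit.

The range of $\theta$ includes fixed temperature, high temperature $\theta N\to\gamma\ge0$, low
temperature $\theta\to\infty$, and everything in between. The range of $\delta$ extends from random
limit shapes at $\delta=1$ to scales far below $\sqrt\hbar$. We do not treat the remaining window
$\delta=\hbar^{1-o(1)}$ next to the lattice scale.

\subsection{Zeros of Jack polynomials}

To pass from the germ of $\chi_\la$ to its values we need its logarithm in a complex domain, with
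all $N$ variables moving at once. The following result supplies it.

\begin{theorem}\label{Theorem_zeros}
Let $c_0=2^{-65}$. For all $N\ge1$, $\theta>0$ and $\la\in\GT_N$,
$$
 P_\la(e^{u_1},\dots,e^{u_N};\theta)\ne0\qquad\text{whenever}\qquad
 \max_i|u_i|\le c_0\Bigl(1+\frac{\la_1-\la_N}{1+\theta N}\Bigr)^{-1}.
$$
\end{theorem}

We made no attempt to optimize $c_0$, but the form of the radius is sharp. Indeed, take $\theta=1$,
$N,n\ge2$ and $\la_i=(n-1)(N-i)$. Then $P_\la=\prod_{i<j}(x_i^n-x_j^n)/(x_i-x_j)$ vanishes at
$u=(\pi\ii/n,-\pi\ii/n,0,\dots,0)$, and the radius in the theorem is also of order $1/n$.

\subsection{Methodology and organization}

Regard $\chi_\la$ as a function of the normalized power sums $q_k=\frac1N\sum_i(x_i-1)^k$. We show
that the Taylor coefficients of $\hbar\ln\chi_\la$ are polynomials in the moments $m_k(\la)$, with
coefficients bounded uniformly in $\theta$ and large $N$. At $x_N(\tau)$ the $q_k$ are small and
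purely imaginary, so formally $\chi_\la$ is a plane wave in certain polynomial functions of the
$m_k$. This settles convergence of moments and is done in Section \ref{Section_continuity}.

Section \ref{Section_zeros} proves Theorem \ref{Theorem_zeros}. Along a ray, the non-symmetric Jack
polynomial solves a complex perturbation of the heat equation for random transpositions. We write
the logarithm of the solution as a sum over clusters of variables. The expansion can be controlled
for clusters of size at most $N/2$. The remainder solves a linear equation, which we control by the
representation theory of the symmetric group.

In Section \ref{Section_distribution} the absence of zeros turns the formal plane wave into a
uniform approximation, and Theorem \ref{Theorem_intro} follows. Section \ref{Section_application}
gives two short applications.

\subsection{Related articles}

Sufficient conditions for limit theorems in terms of Schur generating functions were found in
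\cite{BG15,BG18}, and their necessity in \cite{BG19}. Huang \cite{H21} extended the equivalence to
fixed $\theta>0$. Cuenca and Do\l\k{e}ga \cite{CD} characterized the Law of Large Numbers for
$\theta N\to\gamma$. Bufetov, Petrov and Zografos \cite{BPZ} gave sufficient conditions at
$\theta=1$ for Gaussian fluctuations on the larger scale $\delta=N^{-1/2}$. The results of
\cite{BG19} on tilings have been extended in \cite{BGG,H26}; we do not discuss tilings.

For continuous particle systems and Bessel generating functions, the Law of Large Numbers was
characterized by Benaych-Georges, Cuenca and Gorin \cite{BCG} and by Yao \cite{Yao}, who also allows
random limits. Xu \cite{Xu} characterized the Central Limit Theorem at fixed and at high
temperature. At $\theta=1$, relations between cumulants of all orders belong to higher order free
probability \cite{CMSS,BCGLS}. The argument of \cite{Xu} rests on a topological expansion of the
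logarithm of the Bessel function. Our Theorem \ref{Theorem_expansion} is a discrete counterpart of
the order estimates that this expansion provides, and our moment argument is in the same spirit. All
the criteria just listed are about convergence of moments. We know of no earlier criterion of this
kind for convergence in distribution.

Complex asymptotics of normalized Schur polynomials with a fixed number of variables different from
$1$ are studied in \cite{GP}. With all variables moving, the closest result is Novak's large $N$
expansion of the Harish-Chandra--Itzykson--Zuber integral at small complex fields \cite{Nov},
obtained through monotone Hurwitz numbers. By the Weyl character formula, it contains the case
$\theta=1$ of Theorem \ref{Theorem_zeros} for large $N$, up to the constant. Our proof is different
and does not use it.

Several of our tools are borrowed. Writing Dunkl--type operators in power sum variables goes back
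to \cite{NS,SV}, and was used for limit theorems in \cite{H21}. Differentiating eigenfunctions of
Cherednik operators along rays is a device from \cite{Op}. Cluster expansion of the logarithm of a
wave function is the method of Kirkwood and Thomas \cite{KT}.

\section{Continuity theorem}\label{Section_continuity}

\subsection{Formulation}

Put $\eps=1/N$ and $w=\theta N/L\in(0,1)$, so that $1/L=1-w$ and $\hbar=\eps(1-w)$. Write
$$
 y_i=x_i-1,\qquad t_k=\sum_{i=1}^N y_i^k,\qquad q_k=t_k/N .
$$
A symmetric power series in $y_1,\dots,y_N$ is, in a unique way, a power series in $q_1,\dots,q_N$.
For a partition $\mu$ with $\ell(\mu)$ parts and sum $|\mu|$ we write $q_\mu=\prod_jq_{\mu_j}$, and
similarly $\tau_\mu$. We give the variables $m_k$ and $\xi_k$ the \emph{weight} $k$.

\begin{theorem}\label{Theorem_expansion}
For each $n\ge1$ there are $\eps_n>0$ and real polynomials $A_\mu(m_1,\dots,m_n)$, $|\mu|=n$, of
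weight at most $n$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Their coefficients are rational functions of $(w,\eps)$, continuous on
 $[0,1]\times[0,\eps_n]$.
\item If $N\ge\max(n,1/\eps_n)$, then for all $\theta>0$ and $\la\in\GT_N$ the homogeneous
 component of degree $n$ in $y$ of $\ln\chi_\la$ equals
 $\hbar^{-1}\sum_{|\mu|=n}A_\mu(m(\la))\,q_\mu$.
\item The polynomial $R_n:=A_{(n)}$ is $c_nm_n$ plus a polynomial in $m_1,\dots,m_{n-1}$, and
 $c_n=c_n(w,\eps)$ does not vanish on $[0,1]\times[0,\eps_n]$.
\end{enumerate}
\end{theorem}

We also use the symmetric array $Q_{kl}=Q_{lk}=(1+\mathbf 1_{k=l})A_{(k,l)}$, $k\ge l$. The
polynomials $A_\mu$ are computed by the recursion of Section \ref{Section_expansion}.

From now on $N\to\infty$, and we assume that for a fixed integer $p\ge1$
\begin{equation}\label{eq_regime}
 w\to w_\infty,\qquad b_k^N\to b_k,\qquad 1\ge\delta\to\delta_\infty\ge0,\qquad
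 \hbar^{p}/\delta^{p+1}\to0 .
\end{equation}
Such a $p$ exists exactly when $\delta\ge\hbar^{1-c}$ for some $c>0$ and all large $N$. Convergence
of $w$ and $\delta$ can always be arranged along a subsequence. A superscript $N$ on $A_\mu$, $R_k$,
$Q_{kl}$ means evaluation at the current $(w,\eps)$, and no superscript means evaluation at
$(w_\infty,0)$. Define
$$
 J^N_k(\xi)=\frac{R^N_k(b^N+\delta\xi)-R_k^N(b^N)}{\delta},\qquad \eta^N=J^N(\xi^N).
$$
By Theorem \ref{Theorem_expansion}, $J_k^N$ is $c_k\xi_k$ plus a polynomial in
$\xi_1,\dots,\xi_{k-1}$, it has weight $k$, and its coefficients converge. Hence $J^N$ converges
coefficientwise to an invertible triangular map $J$, and $(J^N)^{-1}\to J^{-1}$. If
$\delta_\infty=0$, then $J$ is the differential of $R$ at $b$. Finally, for $\tau\in\R^M$ set
\begin{equation}\label{eq_Z}
 Z_N(\tau)=\exp\Biggl(\frac1\hbar\sum_{1\le\ell(\mu)\le p}
 \Bigl(\frac{\ii\hbar}{\delta}\Bigr)^{\ell(\mu)}A^N_\mu(b^N)\,\tau_\mu\Biggr),\qquad
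 \varphi_N(\tau)=\frac{S_{\rho_N}(x_N(\tau))}{Z_N(\tau)} .
\end{equation}
The sum is finite. For $\delta\gg\sqrt\hbar$ one can take $p=1$, and $Z_N$ is a phase. For
$\delta\asymp\sqrt\hbar$ one can take $p=2$, which adds the exponential of a real quadratic form.

\begin{definition}
The measures $\rho_N$ are \emph{tame} if $\max_{\la\in\operatorname{supp}\rho_N}|\xi^N_k|
=O(\delta/\hbar)$ for each $k$.
\end{definition}

Tame measures have finite support for large $N$, so $\varphi_N$ is defined for them. If
$\delta^2/\hbar$ is bounded away from $0$, all measures supported on $\{\max_i|\la_i|\le CL\}$ are
tame. Convergence in distribution of a sequence always refers to finite--dimensional distributions.

\begin{theorem}\label{Theorem_Levy}
Assume \eqref{eq_regime}. For tame $\rho_N$ the following are equivalent.
\begin{enumerate}[label=(\Alph*)]
\item $\xi^N$ converges in distribution to a random sequence $\xi$.
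\item For each $M$, $\varphi_N$ converges pointwise on $\R^M$ to a function continuous at $0$.
\end{enumerate}
In this case $\lim\varphi_N(\tau)=\E\exp\bigl(\ii\sum_k\tau_kJ_k(\xi)\bigr)$.

For arbitrary $\rho_N$, \textup{(A)} holds if and only if some tame sequence within $o(1)$ of
$\rho_N$ in total variation satisfies \textup{(B)}. Then every such sequence does, and one is
obtained by conditioning $\rho_N$ on an event of probability tending to $1$.
\end{theorem}

If $\rho_N$ has finite moments of all orders, the germ of $S_{\rho_N}$ is the formal series in $y$
obtained by averaging the Taylor coefficients of $\chi_\la$. The substitution \eqref{eq_points} then
defines $\varphi_N$ as a formal series in $\tau$.

\begin{theorem}\label{Theorem_moments}
Assume \eqref{eq_regime}, and let each $\rho_N$ have finite moments. All joint moments of $\xi^N$
converge if and only if, for each $M$, all Taylor coefficients of $\varphi_N$ converge. In this case
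$\varphi_N(\tau)$ and $\E\exp(\ii\sum_k\tau_k\eta_k^N)$ have the same coefficientwise limit.
\end{theorem}

For scales of order $\sqrt\hbar$ and larger, this can be stated using only the derivatives
$$
 a_{k_1\dots k_r}=\frac{\pa^r\ln S_{\rho_N}}{\pa t_{k_1}\cdots\pa t_{k_r}}\Big|_{t=0} .
$$

\begin{corollary}\label{Corollary_germ}
Let $w$ and $\delta\le1$ converge, let $\hbar/\delta^2\to\kappa<\infty$, and let each $\rho_N$ have
finite moments. The following are equivalent.
\begin{enumerate}[label=(\Alph*)]
\item Each $\E m_k$ converges, and so do all joint moments of the $(m_k-\E m_k)/\delta$.
\item Each $a_k/L$ converges, and so does each $(L\delta)^{-r}a_{k_1\dots k_r}$ with $r\ge2$.
\end{enumerate}
In this case, with the centering $b_k^N=\E m_k$ and for $r\ge2$,
\begin{equation}\label{eq_cumulants}
 \lim\frac{a_{k_1\dots k_r}}{(L\delta)^r}
 =\lim\operatorname{cum}(\eta^N_{k_1},\dots,\eta^N_{k_r})+\kappa\,Q_{k_1k_2}(b)\,\mathbf 1_{r=2},
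\end{equation}
where $\operatorname{cum}$ is the joint cumulant. If $\delta\to0$, then $\lim a_k/L=R_k(b)$, and the
fluctuations are asymptotically Gaussian exactly when the limits \eqref{eq_cumulants} vanish for
$r\ge3$.
\end{corollary}

\begin{remark}
The derivative $\pa_{x_1}^{k_1}\cdots\pa_{x_r}^{k_r}\ln S_{\rho_N}$ at $1^N$ equals
$k_1!\cdots k_r!\,a_{k_1\dots k_r}$ plus a finite combination, independent of $N$, of $a$'s with
more than $r$ indices and the same sum of indices. This change of variables is triangular. For
$\theta=1$ and $\delta=1/N$, the Gaussian case of Corollary \ref{Corollary_germ} is therefore the
equivalence of \cite{BG19}, without the assumption of exponential tails.
\end{remark}

\begin{remark}
Some truncation is unavoidable in Theorem \ref{Theorem_Levy}. Let $\la=(0,\dots,0)$ with probability
$1-1/N$ and $\la=(n,\dots,n)$ otherwise, and center at the first signature, so that $\xi^N\to0$. For
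$M=1$ the second character is
$\bigl(\sum_{j\le N}\frac1{j!}(\frac{\ii\tau}{L\delta})^j\bigr)^n$. For all but countably many
$\tau$, the modulus of this sum differs from $0$ and $1$ for every $N$. A suitable choice of
$n=n_N\in\mathbb Z$ then makes $|\varphi_N(\tau)|\to\infty$.
\end{remark}

\subsection{Differential operators}

Let $\sigma_{ij}$ exchange $x_i$ and $x_j$, and put $\pa_{ij}=(x_i-x_j)^{-1}(1-\sigma_{ij})$,
$$
 D_i=x_i\pa_{x_i}+\theta\sum_{j\ne i}x_i\pa_{ij},\qquad U_i=D_i+\theta\sum_{j>i}\sigma_{ij}.
$$
The $U_i$ are the Cherednik operators; $U_i=\theta(\xi_i+N-1)$ in the notation of \cite{KS}, with
$\alpha=1/\theta$. We use the following facts from \cite[Sections 2, 3, 5]{KS}, which extend from
partitions to signatures upon multiplication by a power of $x_1\cdots x_N$.
\begin{itemize}
\item The $U_i$ commute, and symmetric polynomials in them commute with permutations.
\item For $\la\in\GT_N$ there is a Laurent polynomial $E_\la$ with nonnegative coefficients such
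 that $E_\la(1^N)=1$ and $U_iE_\la=l_iE_\la$. Its average over all permutations of the variables is
 $\chi_\la$.
\end{itemize}
In particular, $\chi_\la$ is a convex combination of monomials, and their exponents lie in
$[\la_N,\la_1]$. Since $x_i\pa_{ij}+\sigma_{ij}=x_j\pa_{ij}+1$, the eigenrelation reads
\begin{equation}\label{eq_Cherednik}
 \Bigl(x_i\pa_{x_i}+\theta\sum_{j<i}x_i\pa_{ij}+\theta\sum_{j>i}x_j\pa_{ij}\Bigr)E_\la=\la_iE_\la .
\end{equation}
The next formula is known, see \cite{DG} and compare \cite{NS}. We include a proof to fix the
conventions.

\begin{lemma}\label{Lemma_eigen}
We have $\frac1N\sum_i(D_i/L)^k\chi_\la=h_k\chi_\la$, where
\begin{equation}\label{eq_h}
 \sum_{k\ge0}\frac{h_k}{z^{k+1}}
 =\frac1w\Biggl(1-\prod_{i=1}^N\Bigl(1-\frac{w\eps}{z-l_i/L}\Bigr)\Biggr).
\end{equation}
Moreover, $h_k-m_k$ is a polynomial in $w,\eps,m_1,\dots,m_{k-1}$ of weight less than $k$.
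\end{lemma}

\begin{proof}
Let $\Pi$ be the average over permutations, $\sigma_i=\sigma_{i,i+1}$, and $G_i=(z-U_i)^{-1}$ as a
series in $1/z$. We have $\sigma_iU_i=U_{i+1}\sigma_i+\theta$, and $\sigma_i$ commutes with $U_j$
for $j\ne i,i+1$. Thus $\sigma_iG_i=G_{i+1}\sigma_i+\theta G_iG_{i+1}$. For
$W_i=G_i\prod_{j>i}(1-\theta G_j)$ this gives $\Pi W_i\Pi=\Pi W_{i+1}\Pi$. Since $U_N=D_N$,
$$
 \sum_i(z-D_i)^{-1}\Pi=N\,\Pi G_N\Pi=\sum_i\Pi W_i\Pi
 =\theta^{-1}\,\Pi\Bigl(1-\prod_j(1-\theta G_j)\Bigr)\Pi .
$$
Applying this to $E_\la$ and rescaling gives \eqref{eq_h}. The last claim follows because the
logarithm of the product in \eqref{eq_h} is
$-w\sum_{j\ge1}\frac{(w\eps)^{j-1}}{j}\cdot\frac1N\sum_i(z-l_i/L)^{-j}$.
\end{proof}

\subsection{Expansion of the logarithm}\label{Section_expansion}

\begin{proof}[Proof of Theorem \ref{Theorem_expansion}]
Treat $y,q_1,q_2,\dots$ as independent variables with $\deg y=1$ and $\deg q_k=k$, and put $q_0=1$.
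The substitution $y=y_1$, $q_k=\frac1N\sum_iy_i^k$ maps series in these variables to series in
$y_1,\dots,y_N$. Let $\D=\sum_kky^{k-1}\pa_{q_k}$. Define two maps, linear over series in $q$, by
$$
 By^a=y^{a-1}\ \ (a\ge1),\qquad B1=0,\qquad \langle y^a\rangle=q_a .
$$
Under the substitution, $\pa_{y_1}$ corresponds to $\pa_y+\eps\D$, and
$$
 \sum_{j\ne1}\frac{y_1^a-y_j^a}{y_1-y_j}=N\sum_{b=0}^{a-1}q_by^{a-1-b}-ay^{a-1}.
$$
Therefore $D_1/L$ corresponds to $(1+y)T$, where
$$
 T=(1-w-w\eps)\,\pa_y+\eps(1-w)\,\D+w\sum_{b\ge0}q_bB^{b+1}.
$$
The operator $T$ lowers the degree by one. Averaging over the choice of the distinguished variable
corresponds to $\langle\cdot\rangle$. Write $\chi_\la=\exp(\Phi/\hbar)$, where
$\Phi=\sum_{n\ge1}\Phi_n(q)$ and $\Phi_n$ has degree $n$. Conjugating by $\chi_\la$ in Lemma
\ref{Lemma_eigen}, we get
\begin{equation}\label{eq_HJ}
 \Bigl\langle\bigl((1+y)(T+(\D\Phi))\bigr)^k1\Bigr\rangle=h_k,
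\end{equation}
where $(\D\Phi)$ acts by multiplication. This holds for independent $q$'s in all degrees up to $N$,
because the substitution is injective on series in $q$ in those degrees.

Expand the left side of \eqref{eq_HJ}. A term with $v$ factors $y$ taken from $1+y$, and with
factors $\Phi_{j_1},\Phi_{j_2},\dots$, has degree $v-k+\sum j_i$. Since $T1=0$, the only term of
degree $n-k$ that involves $\Phi_j$ with $j\ge n$ is $\langle T^{k-1}\D\Phi_n\rangle$. The other
terms of that degree are multilinear in components $\Phi_{j_i}$ with $j_i<n$ and $\sum j_i\le n$.

For each partition $\mu$ of $n$, take \eqref{eq_HJ} with $k=\mu_1$ and extract the coefficient of
$q_{\mu_2}q_{\mu_3}\cdots$. We obtain a square linear system for the coefficients of $\Phi_n$. Its
matrix is polynomial in $w,\eps$. The right side of equation $\mu$ is $h_n\mathbf 1_{\mu=(n)}$ minus
the multilinear terms above.

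We claim that the matrix is triangular at $\eps=0$. There $T$ commutes with multiplication by the
$q$'s, so
$$
 \langle T^{k-1}\D q_\nu\rangle=\sum_j j\,\frac{\pa q_\nu}{\pa q_j}\,\langle T^{k-1}y^{j-1}\rangle .
$$
The last factor is homogeneous of degree $j-k$. It vanishes for $j<k$, and for $j=k$ it equals
$\prod_{a=1}^{k-1}\bigl((1-w)a+w\bigr)\ge1$. Hence the coefficient of $q_\nu$ in $\Phi_n$ enters
equation $\mu$ only if $\nu=\mu$ or $\nu_1>\mu_1$, and the diagonal entries are at least $1$ for all
$w\in[0,1]$. By compactness, the matrix is invertible on $[0,1]\times[0,\eps_n]$ for some
$\eps_n>0$, which we take decreasing in $n$.

Solving the systems successively defines the $A_\mu$ and proves (a) and (b). The bound on the weight
follows by induction from $\sum j_i\le n$ and Lemma \ref{Lemma_eigen}. The variable $m_n$ enters the
$n$th system only through $h_n$. So $c_n$ is a diagonal entry of the inverse matrix, which is
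nonzero at $\eps=0$. Decreasing $\eps_n$ gives (c).
\end{proof}

\begin{remark}
At $\eps=0$ the recursion gives compact formulas for $R$ and $Q$. Let
$H_k(q;r)=\bigl\langle\bigl((1+y)(T|_{\eps=0}+\sum_jjr_jy^{j-1})\bigr)^k1\bigr\rangle$ and $m_0=1$.
Then
$$
 \sum_{k\ge0}\frac{H_k(0;R)}{z^{k+1}}
 =\frac1w\Bigl(1-\exp\Bigl(-w\sum_{k\ge0}\frac{m_k}{z^{k+1}}\Bigr)\Bigr),
$$
$$
 \sum_{j\le k}\pa_{r_j}H_k(0;R)\,Q_{jl}=-\pa_{q_l}H_k(0;R),\qquad l\le k .
$$
For example, $R_1=m_1-w/2$ and $Q_{11}=-R_1-2R_2$.
\end{remark}

\subsection{Convergence of moments}

\begin{proof}[Proof of Theorem \ref{Theorem_moments}]
At $x_N(\tau)$ we have $q_k=\ii\hbar\tau_k/\delta$. Fix $n$, and work modulo the monomials
$\tau_\mu$ with $|\mu|>n$. By Theorem \ref{Theorem_expansion}, for large $N$ the series
$\ln(\chi_\la/Z_N)$ equals
\begin{multline*}
 \ii\sum_k\tau_kJ^N_k(\xi)
 +\sum_{2\le\ell(\mu)\le p}\ii^{\ell(\mu)}\Bigl(\frac\hbar\delta\Bigr)^{\ell(\mu)-1}\,
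 \frac{A^N_\mu(b^N+\delta\xi)-A^N_\mu(b^N)}{\delta}\,\tau_\mu\\
 +\sum_{\ell(\mu)>p}\frac1\hbar\Bigl(\frac{\ii\hbar}\delta\Bigr)^{\ell(\mu)}
 A^N_\mu(b^N+\delta\xi)\,\tau_\mu ,
\end{multline*}
evaluated at $\xi=\xi^N$. By \eqref{eq_regime}, the last two sums tend to $0$ coefficientwise as
polynomials in $\xi$. Hence the coefficient of $\tau_\mu$ in $\varphi_N$ is $\E\,C^N_\mu(\xi^N)$,
where $C_\mu^N$ is a polynomial of weight at most $|\mu|$ that converges to a nonzero multiple of
$\prod_jJ_{\mu_j}(\xi)$.

Since $J$ is invertible and triangular, the limiting polynomials with $0\le|\mu|\le n$ form a basis
of the finite--dimensional space of polynomials of weight at most $n$. So the coefficients of
$\varphi_N$ with $|\mu|\le n$ are obtained from the moments of $\xi^N$ of weight at most $n$ by a
matrix that converges to an invertible one. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Corollary_germ}]
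Take $p=2$. Up to powers of $\ii$, the derivatives of $\ln\varphi_N$ at $0$ of orders $1$, $2$ and
$r\ge3$ are
$$
 \frac{a_k/L-R_k^N(b^N)}{\delta},\qquad
 \frac{a_{kl}}{(L\delta)^2}-\frac{\hbar}{\delta^2}Q^N_{kl}(b^N),\qquad
 \frac{a_{k_1\dots k_r}}{(L\delta)^r}.
$$
Under (A), apply Theorem \ref{Theorem_moments} with $b_k^N=\E m_k$. This gives (B) and
\eqref{eq_cumulants}. Under (B), define $b^N$ by $R_k^N(b^N)=a_k/L$. It converges by Theorem
\ref{Theorem_expansion}(c), so all moments of $\xi^N$ converge by Theorem \ref{Theorem_moments}.
Since $\E m_k=b_k^N+\delta\,\E\xi_k^N$, (A) follows. For the last sentence use the first-order
derivatives and the linearity of $J$ when $\delta\to0$.
\end{proof}

\section{Zero--free polydisc}\label{Section_zeros}

In this section we prove Theorem \ref{Theorem_zeros}. The case $N=1$ is trivial, so let $N\ge2$.
Multiplying by a monomial, we may assume $\la_N=0$. Fix $u$ with
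$\max_a|u_a|\le r:=c_0/(1+\la_1/L)$. Here $t$ denotes a real time variable, and
$$
 K=2^{17},\qquad \alpha=\frac1{256K},\qquad c_0=\frac{\alpha}{64K^2},\qquad d=\lfloor N/2\rfloor .
$$

\subsection{An evolution equation}

We work with complex functions of $\pi\in\mathfrak S_N$. Means and the norm $\|\cdot\|_2$ refer to
the uniform probability measure. For $a\ne b$ put
$$
 (\sigma_{ab}f)(\pi)=f(\pi\circ(ab)),\qquad \nabla_{ab}=\sigma_{ab}-1,\qquad
 \Delta=\sum_{a<b}\nabla_{ab}.
$$
For $A\subset\{1,\dots,N\}$ let $\F_A$ be the space of functions that depend only on $\pi|_A$.

\begin{lemma}\label{Lemma_evolution}
There is a continuous, piecewise smooth function $\Psi(t)$, $t\in\R$, on $\mathfrak S_N$ such that
$\Psi(t)\to1$ as $t\to-\infty$, the mean of $\Psi(t)$ is $\chi_\la(e^u)$ for $t\ge0$, and
\begin{equation}\label{eq_evolution}
 \Psi'=V\Psi+\theta\sum_{a<b}\beta_{ab}\nabla_{ab}\Psi .
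\end{equation}
Here $V=\sum_aV_a$ with $V_a\in\F_{\{a\}}$ and $\|V_a\|_\infty\le r\la_1e^t\mathbf 1_{t<0}$, while
$\beta_{ab}\in\F_{\{a,b\}}$ and $\|\beta_{ab}-1\|_\infty\le2r$.
\end{lemma}

\begin{proof}
For $t\le0$ define $v=v(t,\pi)$ by $v_{\pi(a)}=e^tu_a$, and set
$\Psi(t,\pi)=E_\la(e^{v_1},\dots,e^{v_N})$. Multiply \eqref{eq_Cherednik} by $v_i$, sum over $i$,
and put $x=e^v$. The terms with $x_i\pa_{x_i}$ add up to $\Psi'$. A pair $i<j$ contributes
$$
 \theta(v_i-v_j)\,x_j\pa_{ij}=\theta\,\frac{v_i-v_j}{e^{v_i-v_j}-1}\,(1-\sigma_{ij}).
$$
This is \eqref{eq_evolution} with $V_a=e^tu_a\la_{\pi(a)}$ and $\beta_{ab}=z/(e^z-1)$, where
$z=\pm e^t(u_a-u_b)$ and the sign is that of $\pi(b)-\pi(a)$. We have $|z/(e^z-1)-1|\le|z|$ for
$|z|\le1$. The mean of $\Psi(0)$ is $\chi_\la(e^u)$. For $t\ge0$ continue by
$\Psi'=\theta\Delta\Psi$, which preserves the mean.
\end{proof}

\subsection{Clusters}

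Let $\Pi_A$ be the conditional expectation onto $\F_A$. If $f\in\F_A$, $|A|=m$ and $a\in A$, then
$f+\sum_{b\notin A}\sigma_{ab}f=(N-m+1)\Pi_{A\setminus a}f$. Indeed, the left side sums over all
values of $\pi(a)$ not taken on $A\setminus a$. Also $\nabla_{ab}f=0$ if $a,b\notin A$. Hence
\begin{equation}\label{eq_death}
 \Delta f=\sum_{\{a,b\}\subset A}\nabla_{ab}f+(N-m+1)\sum_{a\in A}\bigl(\Pi_{A\setminus a}f-f\bigr).
\end{equation}

A \emph{family} is a collection $f=(f_A)$ with $f_A\in\F_A$. We call the index $A$ a \emph{slot} and
write $\bar f=\sum_Af_A$. We lift $\Delta$ to an operator $\widehat\Delta$ on families by applying
\eqref{eq_death} to each $f_A$. The term $(N-m+1)\Pi_{A\setminus a}f_A$ goes to slot $A\setminus a$,
and all other terms stay in slot $A$.

Suppose that $f'$ is $\theta\widehat\Delta f$ plus other terms, and let $\|\cdot\|$ be
$\|\cdot\|_\infty$ or $\|\cdot\|_2$. The first sum in \eqref{eq_death} does not increase $\|f_A\|$,
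because $1+h\sum\nabla_{ab}$ is an average of isometries for small $h>0$. The second sum decreases
$\|f_A\|$ at rate $\theta m(N-m+1)\|f_A\|$, and increases the norms in slots of size $m-1$ at no
more than this total rate. Now let $\mathsf K\ge2$ and $m\le d$, so that $N-m+1\ge N/2$. In the
right derivative of $\sum_A\mathsf K^{|A|}\|f_A\|$, the net contribution of $f_A$ through
$\widehat\Delta$ is at most
\begin{equation}\label{eq_dissipation}
 -\tfrac14\,\theta N\,m\,\mathsf K^m\|f_A\| .
\end{equation}
The same holds for the sum restricted to slots containing a given element, since such slots receive
terms only from slots containing it. All the norms below are locally Lipschitz in $t$, and
differential inequalities are meant almost everywhere.

For large clusters we use the spectrum of $\Delta$ instead.

\begin{lemma}\label{Lemma_spectral}
Let $k=\lfloor N/4\rfloor$. There is an orthogonal projection $P$, commuting with $\Delta$, such
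that $\Delta-\frac{N^2}8P\le-\frac{N^2}8$ and $P=\sum_{|A|=k}P_A$, where each $P_A$ is a linear map
into $\F_A$ of $L^2$--norm at most $1$.
\end{lemma}

\begin{proof}
The $\sigma_{ab}$ generate the regular representation. Let $P$ project onto the isotypic components
indexed by partitions $\nu$ of $N$ with $\nu_1\ge N-k$. On the component $\nu$, the operator
$\sum_{a<b}\sigma_{ab}$ acts by the sum of the contents of $\nu$, see \cite{DS}. This sum is at most
$\sum_i\binom{\nu_i}2\le N(\nu_1-1)/2$, so $-\Delta\ge N(N-\nu_1)/2$ there. For $\nu_1<N-k$ this is
at least $N^2/8$, which proves the inequality.

The operator $\Omega=\sum_{|A|=k}\Pi_A$ is central, and $\Pi_A$ is the average over a subgroup
isomorphic to $\mathfrak S_{N-k}$. Let $\nu_1\ge N-k$, and let $\dim$ count standard tableaux.
Taking traces and using the branching rule, we see that $\Omega$ acts on the component $\nu$ by
$\binom Nk\dim(\nu/(N-k))/\dim\nu$. A standard tableau of shape $\nu$ is determined by the set of
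its $k$ entries in the skew shape $\nu/(N-k)$ and their relative order. So this eigenvalue is at
least $1$, and we can take $P_A=\Pi_A\Omega^{-1}P$.
\end{proof}

\subsection{An approximate logarithm}

Families form a commutative Banach algebra with
$$
 (fg)_C=\sum_{A\cup B=C}f_Ag_B,\qquad \|f\|_K=\sum_AK^{|A|}\|f_A\|_\infty ,
$$
and $f\mapsto\bar f$ is a homomorphism. For $c\in\{1,\dots,N\}$ put
$$
 n_c(f)=\sum_{A\ni c}K^{|A|}\|f_A\|_\infty,\qquad
 \tilde n_c(f)=\sum_{A\ni c}|A|\,K^{|A|}\|f_A\|_\infty,\qquad n(f)=\max_cn_c(f).
$$
Note that $n_c(fg)\le n_c(f)\|g\|_K+\|f\|_K\,n_c(g)$.

\begin{lemma}\label{Lemma_log}
For any $t_0<0$ there is a family $f(t)$, $t\ge t_0$, with $f(t_0)=0$, such that:
\begin{enumerate}[label=(\alph*)]
\item $\|\bar f-f_\varnothing\|_\infty\to0$ as $t\to+\infty$;
\item $\beta_{ab}\exp(\nabla_{ab}\bar f)-1=\bar h_{ab}$ for a family $h_{ab}$ that is supported on
 slots containing $\{a,b\}$ and satisfies $\|h_{ab}\|_K\le3\alpha$;
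\item $\bar f'=V+\theta\sum_{a<b}\beta_{ab}\bigl(\exp(\nabla_{ab}\bar f)-1\bigr)-\theta\omega$, where
 $\|\omega\|_\infty\le\alpha^2N^2K^{-d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $V$ as the family with $V_a$ in slot $\{a\}$. Let $Y_{ab}$ be the family with
$\beta_{ab}-1$ in slot $\{a,b\}$, so that $\|Y_{ab}\|_K\le2rK^2\le\alpha$. Given $f$, let $X_{ab}$
be the family obtained by adding $\nabla_{ab}f_A$ to slot $A\cup\{a,b\}$ for every $A$ that meets
$\{a,b\}$. Then $\bar X_{ab}=\nabla_{ab}\bar f$ and $\|X_{ab}\|_K\le4Kn(f)$. Set
$$
 \Gamma_{ab}=Y_{ab}\bigl(e^{X_{ab}}-1\bigr)+\bigl(e^{X_{ab}}-1-X_{ab}\bigr).
$$
We define $f$, supported on slots of size at most $d$, by the ordinary differential equation
\begin{equation}\label{eq_lifted}
 f'=V+\theta\widehat\Delta f+\theta\Bigl[\sum_{a<b}\Gamma_{ab}\Bigr]_{\le d},\qquad f(t_0)=0,
\end{equation}
where $[\cdot]_{\le d}$ erases the slots of size greater than $d$.

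Write $n=n(f)$ and suppose that $4Kn\le\alpha$, so that $\|X_{ab}\|_K\le\alpha$. Expanding the
exponentials gives
$$
 n_c(\Gamma_{ab})\le2\,n_c(Y_{ab})\|X_{ab}\|_K+4\alpha\,n_c(X_{ab}).
$$
We have $n_c(Y_{ab})=0$ unless $c\in\{a,b\}$, so $\sum_{a<b}n_c(Y_{ab})\le\alpha N$. Next,
$$
 \sum_{a<b}n_c(X_{ab})\le4KNn+2KN\tilde n_c(f).
$$
The first term accounts for the pairs containing $c$. For the other pairs only the $f_A$ with
$A\ni c$ contribute, and at most $|A|N$ pairs meet $A$. Choose $c$ with $n_c(f)=n$. Then
$n\le\tilde n_c(f)$, and so
$$
 \sum_{a<b}n_c(\Gamma_{ab})\le24\alpha KNn+8\alpha KN\tilde n_c(f)\le\tfrac18N\,\tilde n_c(f).
$$
Together with \eqref{eq_dissipation}, this yields
$$
 n'\le Kr\la_1e^t\,\mathbf 1_{t<0}-\tfrac18\theta N\,n .
$$
Consequently, for $t\le0$,
$$
 n(t)\le\frac{Kr\la_1e^t}{1+\theta N/8}\le\frac{8Kr\la_1}{L}\le8Kc_0=\frac{\alpha}{8K},
$$
and $n(t)$ decays exponentially for $t\ge0$. So the condition $4Kn\le\alpha$ never fails. Since
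$f_\varnothing$ does not enter the right side of \eqref{eq_lifted}, the solution exists for all
$t\ge t_0$.

Now (a) follows from $\|\bar f-f_\varnothing\|_\infty\le Nn$. For (b), take
$h_{ab}=(1+Y_{ab})e^{X_{ab}}-1$, whose norm is at most $(1+\alpha)e^\alpha-1\le3\alpha$. For (c),
sum \eqref{eq_lifted} over the slots, and let $\omega$ be the sum of the erased slots. Then
$\|\omega\|_\infty\le K^{-d}\sum_{a<b}\|\Gamma_{ab}\|_K$, and $\|\Gamma_{ab}\|_K\le2\alpha^2$.
\end{proof}

\subsection{The remainder}

Write $\Psi=e^{\bar f}g$. By \eqref{eq_evolution} and Lemma \ref{Lemma_log}, $g$ solves the linear
equation
\begin{equation}\label{eq_remainder}
 g'=\theta\Bigl(\Delta g+\sum_{a<b}\bar h_{ab}\nabla_{ab}g+\omega g\Bigr),\qquad g(t_0)=\Psi(t_0).
\end{equation}

\begin{lemma}\label{Lemma_cone}
If $t_0$ is sufficiently negative, then for each $t\ge t_0$ there is a number $g_\varnothing(t)$ with
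$\|g(t)-g_\varnothing(t)\|_2<\frac12|g_\varnothing(t)|$.
\end{lemma}

\begin{proof}
We construct a decomposition $g=\sum_{|A|\le d}g_A+g_*$, where $g_A\in\F_A$ and the extra slot $*$
holds an arbitrary function. Start from $g_\varnothing=1$, $g_*=\Psi(t_0)-1$, and zero in the other
slots. Let the slots evolve by the linear system obtained by distributing the terms of
\eqref{eq_remainder} as follows.
\begin{enumerate}
\item The terms $\Delta g_A$ are distributed according to $\widehat\Delta$.
\item The term $(h_{ab})_B\nabla_{ab}g_A$ goes to slot $A\cup B$ if $|A\cup B|\le d$, and to $*$
 otherwise. It lies in $\F_{A\cup B}$ because $B\supset\{a,b\}$.
\item The term $\Delta g_*$ is split using Lemma \ref{Lemma_spectral}. The part
 $(\Delta-\frac{N^2}8P)g_*$ stays in $*$, and $\frac{N^2}8P_Ag_*$ goes to slot $A$, $|A|=k$.
\item The terms $\bar h_{ab}\nabla_{ab}g_*$, and $\omega$ times the sum of all slots, go to $*$.
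\end{enumerate}
The sum of the slots solves \eqref{eq_remainder}, so it equals $g$. Put $K_1=K/2=2^{16}$ and
$$
 W=\sum_{1\le|A|\le d}K_1^{|A|}\|g_A\|_2+K_1^d\|g_*\|_2 .
$$
We bound $\theta^{-1}(W'+|g_\varnothing'|)$ by adding up the contributions of the slots. Terms
arriving in slot $\varnothing$ are counted with weight $K_1^0=1$.

Let $|A|=m\ge1$. By \eqref{eq_dissipation}, the terms (1) contribute at most
$-\frac14Nm\,K_1^m\|g_A\|_2$. In (2), at most $Nm$ pairs give a nonzero term, and the receiving slot
has weight at most $K_1^mK^{|B|}$. By Lemma \ref{Lemma_log}(b), these terms contribute at most
$6\alpha Nm\,K_1^m\|g_A\|_2$. The total for $g_A$ is at most $-\frac18N\,K_1^m\|g_A\|_2$. The
constant $g_\varnothing$ produces no terms in (1) or (2).

In (3), the part staying in $*$ contributes at most $-\frac{N^2}8K_1^d\|g_*\|_2$. The parts that
leave contribute at most $\frac{N^2}82^NK_1^k\|g_*\|_2$. Since $d-k\ge N/8$ for $N\ge2$, we have
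$K_1^{d-k}\ge2^{2N}\ge4\cdot2^N$, so this is at most $\frac{N^2}{32}K_1^d\|g_*\|_2$. The terms
$\bar h_{ab}\nabla_{ab}g_*$ contribute at most $3\alpha N^2K_1^d\|g_*\|_2$. The total for $g_*$ is
at most $-\frac{N^2}{16}K_1^d\|g_*\|_2\le-\frac18N\,K_1^d\|g_*\|_2$.

Finally, $K_1^d\|\omega\|_\infty\le\alpha^2N^22^{-d}\le7\alpha^2$ and
$\|g\|_2\le|g_\varnothing|+W$. Altogether,
$$
 W'+|g_\varnothing'|\le\theta\Bigl(-\tfrac18NW+7\alpha^2\bigl(|g_\varnothing|+W\bigr)\Bigr).
$$
For $\zeta=|g_\varnothing|-2W$ this gives
$$
 \zeta'\ge-2\bigl(W'+|g'_\varnothing|\bigr)
 \ge2\theta\Bigl(\tfrac18NW-7\alpha^2(\zeta+3W)\Bigr)\ge-14\alpha^2\theta\,\zeta .
$$
Since $\Psi(t_0)\to1$ as $t_0\to-\infty$, we can choose $t_0$ with $\zeta(t_0)>0$. Then $\zeta(t)>0$
for all $t\ge t_0$, and $\|g-g_\varnothing\|_2\le W<\frac12|g_\varnothing|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem_zeros}]
For $t\ge0$, the number $e^{-f_\varnothing}\chi_\la(e^u)$ is the mean of
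$e^{\bar f-f_\varnothing}g$. By Lemma \ref{Lemma_cone}, it differs from $g_\varnothing\ne0$ by at
most
$$
 \tfrac12|g_\varnothing|+\tfrac32|g_\varnothing|\cdot\bigl\|e^{\bar f-f_\varnothing}-1\bigr\|_\infty .
$$
By Lemma \ref{Lemma_log}(a), this is less than $|g_\varnothing|$ for large $t$. Hence
$\chi_\la(e^u)\ne0$.
\end{proof}

\section{Convergence in distribution}\label{Section_distribution}

\subsection{Characters at the points $x_N(\tau)$}

We first check that these points are close to $1^N$.

\begin{lemma}\label{Lemma_points}
Let $M\le N$ and $0<s\le1$. If $|q_k|\le s$ for $k\le M$ and $q_k=0$ for $M<k\le N$, then
$\max_i|y_i|\le2e^{2M}s^{1/M}$.
\end{lemma}

\begin{proof}
The polynomial $\prod_i(1-y_iz)$ is the Taylor polynomial of degree $N$ of
$F(z)=\exp(-N\sum_{k\le M}q_kz^k/k)$. For $|z|\le s^{-1/M}$ we have $e^{-MN}\le|F(z)|\le e^{MN}$.
Let $a=e^{-2M}/2$. For $|z|\le as^{-1/M}$, Cauchy's estimate bounds the Taylor remainder by
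$e^{MN}a^{N+1}/(1-a)<e^{-MN}$. So the polynomial has no zeros in this disc.
\end{proof}

\begin{proposition}\label{Proposition_wave}
Assume \eqref{eq_regime}, let $\rho_N$ be tame, and fix $M$. Uniformly for $\la$ in the support of
$\rho_N$ and $\tau$ in compact subsets of $\R^M$,
$$
 \frac{\chi_\la(x_N(\tau))}{Z_N(\tau)}
 =\exp\Bigl(\ii\sum_k\tau_k\eta_k^N-B_N(\la,\tau)+o(1)\Bigr),
$$
where
$$
 B_N(\la,\tau)=\frac{\hbar}{2\delta^2}\sum_{k,l}\bigl(Q^N_{kl}(m(\la))-Q^N_{kl}(b^N)\bigr)\tau_k\tau_l
$$
is real and satisfies $|B_N(\la,\tau)|\le C|\tau|^2$.
\end{proposition}

\begin{proof}
Let $\Lambda=1+\max_i|\la_i|/L$ and $\varrho=c_0/(4\Lambda)$. On the polydisc $\|y\|_\infty<\varrho$
we have $|\ln x_i|\le c_0/(2\Lambda)$. So $\chi_\la$ has no zeros there, by Theorem
\ref{Theorem_zeros}. Since $\chi_\la$ is a convex combination of monomials with exponents in
$[\la_N,\la_1]$, we also have $\operatorname{Re}\ln\chi_\la\le NL=1/\hbar$ there. By
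Carath\'eodory's inequality along complex lines, the homogeneous components $F_n$ of $\ln\chi_\la$
satisfy
\begin{equation}\label{eq_Caratheodory}
 |F_n(y)|\le2\hbar^{-1}\bigl(\|y\|_\infty/\varrho\bigr)^n .
\end{equation}

Let $n_0=2M(p+1)$. By \eqref{eq_regime}, $\hbar/\delta\le\hbar^{1/(p+1)}$ for large $N$. So Lemma
\ref{Lemma_points} gives $\|y\|_\infty\le C\hbar^{2/n_0}$ at $x_N(\tau)$. Tameness gives
$m_{2j}(\la)\le C_j/\hbar$ for every $j$. As $N\le1/\hbar$,
$$
 \max_i|l_i|/L\le(Nm_{2j})^{1/(2j)}\le C\hbar^{-1/j}.
$$
Taking $j=n_0$ and using $|\la_i|\le|l_i|+L$, we get $\Lambda\le C\hbar^{-1/n_0}$. Therefore
$\|y\|_\infty/\varrho\le C\hbar^{1/n_0}$, and \eqref{eq_Caratheodory} gives
$\sum_{n>n_0}|F_n(y)|=O(\hbar^{1/n_0})$.

The components with $n\le n_0$ are given by Theorem \ref{Theorem_expansion}. Adding to $\ln Z_N$ the
terms with $\ell(\mu)>p$ and $|\mu|\le n_0$ changes it by $o(1)$. Thus
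\begin{equation}\label{eq_head}
 \ln\frac{\chi_\la(x_N(\tau))}{Z_N(\tau)}
 =\frac1\hbar\sum_{1\le|\mu|\le n_0}\Bigl(\frac{\ii\hbar}{\delta}\Bigr)^{\ell(\mu)}
 \bigl(A^N_\mu(m(\la))-A^N_\mu(b^N)\bigr)\tau_\mu+o(1).
\end{equation}

Each difference in \eqref{eq_head} is $O(\delta^2/\hbar)$. If $\delta^2/\hbar\le1$, this follows
from the mean value theorem, since $|m_k-b_k^N|\le C_k\delta^2/\hbar$ by tameness. If
$\delta^2/\hbar>1$, then by H\"older's inequality every monomial of weight at most $2j$ in the $m_k$
is bounded by $1+m_{2j}=O(\delta^2/\hbar)$.

So the terms with $\ell(\mu)\ge3$ are $O(\hbar/\delta)=o(1)$. The terms with $\ell(\mu)=2$ add up to
$-B_N$ and are $O(|\tau|^2)$. The terms with $\ell(\mu)=1$ add up to $\ii\sum_k\tau_k\eta_k^N$.
\end{proof}

\subsection{Proof of Theorem \ref{Theorem_Levy}}

Let $\rho_N$ be tame, and let $\psi_N(\tau)=\E\exp(\ii\sum_k\tau_k\eta_k^N)$. By Proposition
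\ref{Proposition_wave},
\begin{equation}\label{eq_comparison}
 |\varphi_N(\tau)-\psi_N(\tau)|\le\E\bigl|e^{-B_N(\la,\tau)}-1\bigr|+o(1).
\end{equation}
The variable $B_N$ is bounded, and it equals $\hbar/\delta$ times a polynomial in $\xi^N$ with
bounded coefficients. Hence
\begin{equation}\label{eq_tight}
 \text{if each $\xi^N_k$ is tight, then $\varphi_N-\psi_N\to0$ pointwise.}
\end{equation}

Assume (A). Then $\eta^N=J^N(\xi^N)$ converges in distribution to $J(\xi)$. By \eqref{eq_tight} we
get (B) and the formula for the limit.

Assume (B), and call the limit $\varphi$. We have $\varphi(0)=1$. For $|\tau|\le1$, the bound
\eqref{eq_comparison} and $|B_N|\le C|\tau|^2$ give
$$
 \limsup_N|1-\psi_N(\tau)|\le|1-\varphi(\tau)|+C|\tau|^2 .
$$
Let $e_k$ be the $k$th basis vector of $\R^M$, $M\ge k$. The standard truncation inequality says
$$
 \operatorname{Prob}\bigl(|\eta^N_k|\ge2/a\bigr)\le\frac1a\int_{-a}^a|1-\psi_N(se_k)|\,ds .
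$$
By Fatou's lemma and the continuity of $\varphi$ at $0$, the upper limit in $N$ of the right side
tends to $0$ as $a\to0$. So every $\eta_k^N$ is tight, and hence so is every coordinate of
$\xi^N=(J^N)^{-1}(\eta^N)$. By \eqref{eq_tight}, $\psi_N\to\varphi$ pointwise. The classical
continuity theorem shows that $\eta^N$ converges in distribution. Applying $(J^N)^{-1}$ gives (A).

Now let $\rho_N$ be arbitrary. Property (A) is unaffected by changes of size $o(1)$ in total
variation. So it remains to show that (A) implies the existence of a tame modification. Under (A)
each $\xi_k^N$ is tight, while $\delta/\hbar\to\infty$. If $k_N\to\infty$ slowly enough, the event
$\{|\xi_k^N|\le\delta/\hbar\text{ for all }k\le k_N\}$ therefore has probability tending to $1$.
Conditioning on it gives a tame sequence. \qed

\medskip
Theorem \ref{Theorem_intro} is the second part of Theorem \ref{Theorem_Levy}.

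\section{Applications}\label{Section_application}

\subsection{Tensor products}

Let $\theta=1$. Given independent random signatures $\la$ and $\la'$, choose an irreducible
component $\la''$ of the tensor product of the corresponding representations of $U(N)$, with
probability proportional to multiplicity times dimension. Then the Schur generating function of
$\la''$ is the product of those of $\la$ and $\la'$. Primes below mark the objects attached to
$\la'$ and $\la''$.

\begin{corollary}
Let $\delta\le1$ converge and $\hbar/\delta^2\to\kappa<\infty$. Suppose that the fluctuations
\eqref{eq_xi} of $\la$ and $\la'$ around convergent centerings $b^N$ and $b'^N$ converge in
distribution. Define $b''^N$ by $R^N(b''^N)=R^N(b^N)+R^N(b'^N)$. Then the fluctuations of $\la''$
around $b''^N$ converge in distribution, and the limits of $\eta^N$, $\eta'^N$, $\eta''^N$ satisfy
$$
 \E e^{\ii\tau\cdot\eta''}=\E e^{\ii\tau\cdot\eta}\;\E e^{\ii\tau\cdot\eta'}\,
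 \exp\Bigl(-\frac\kappa2\sum_{k,l}\bigl(Q_{kl}(b)+Q_{kl}(b')-Q_{kl}(b'')\bigr)\tau_k\tau_l\Bigr).
$$
\end{corollary}

\begin{proof}
Take $p=2$. By Theorem \ref{Theorem_Levy} we may assume that $\la$ and $\la'$ are tame, since this
changes the law of $\la''$ by $o(1)$ in total variation. As $\kappa<\infty$, tameness means that
each $m_{2j}$ is $O(\delta^2/\hbar)$ on the support. The signature $\la''$ is dominated by
$\la+\la'$, so by convexity $m_{2j}(\la'')\le C_j(1+m_{2j}(\la)+m_{2j}(\la'))$. Thus $\la''$ is
tame. Finally, $\varphi''_N=\varphi_N\varphi'_NZ_NZ'_N/Z''_N$, and $Z_NZ_N'/Z_N''$ converges to the
exponential in the statement. Apply Theorem \ref{Theorem_Levy}.
\end{proof}

\subsection{Jack--Plancherel measures}

The Jack--Plancherel measures on partitions with at most $N$ rows have generating functions
$S_{\rho_N}=\exp(T_Nt_1)$, $T_N>0$, and finite moments. Their Law of Large Numbers at high
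temperature is proved in \cite{CD}. Here $a_1=T_N$ and all the other $a$'s vanish. Let $\theta_N$ be
any sequence for which $w$ and $T_N/L$ converge. Corollary \ref{Corollary_germ} with
$\delta=\sqrt\hbar$ shows that the variables $(m_k-\E m_k)/\sqrt\hbar$ are asymptotically Gaussian.
The limit shape is determined by $R_k(b)=\mathbf 1_{k=1}\lim T_N/L$, and the limit of $\eta^N$ has
covariance $-Q_{kl}(b)$.

\end{document}
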